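\documentclass{moriond}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Photo}{}

\begin{document}
\vspace*{4cm}
\title{A tighter strong field constraint on deviations from the Kerr metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle\abstracts{
Departures of black holes from the Kerr solution are often described by a continued fraction with leading coefficient $a_{01}$. Gravitational waves constrain this coefficient through the second post-Newtonian (2PN) term of their phase. I prove an inequality that converts published measurements of other phase terms into a conservative constraint on this one, for any detector noise curve. In the usual leading-order model and the linear-signal approximation, GW250114 alone gives $-0.020<a_{01}<0.030$ at 90\% confidence. Adding 17 earlier events gives $-0.018<a_{01}<0.025$, about half the width of the best published interval. I also prove that when the higher coefficients are at least $-1/4$, however many and however large they are, the 2PN coefficient fixes the sign of the deformation and bounds its size down to the horizon. This bound and the threshold $-1/4$ are both optimal.}

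\section{Introduction}

General relativity (GR hereafter) predicts that an isolated astrophysical black hole (BH) is described by the Kerr metric. Gravitational waves (GWs), X-ray spectra and horizon-scale images can now check this prediction where gravity is strong. Since no alternative theory stands out, it is useful to deform the metric parametrically and ask how large a deformation each observation allows.

Nampalliwar~\cite{source} compared the three techniques for the parameter $a_{01}$ of the metric of Konoplya, Rezzolla \& Zhidenko~\cite{RZ,KRZ} (KRZ hereafter). The best interval tabulated there, $-0.16<a_{01}<0.17$, came from GWs~\cite{CNY}. Shashank \& Bambi~\cite{SB} later combined a larger catalog and found $-0.02\pm0.04$ and $0.02\pm0.05$ with two waveform models. The former is the tightest published constraint on $a_{01}$ that I know of. Das {\it et al.}~\cite{Das17,Das11} have recently constrained other metrics with inspirals from the fourth observing run.

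Two things are missing from this picture. First, the loud event GW250114 has been used for such inspiral constraints only with its merger and ringdown discarded~\cite{Das11}, whereas the LIGO--Virgo--KAGRA collaboration (LVK) has tested its phase using the whole signal~\cite{LVK}. Second, these constraints on $a_{01}$ set all higher KRZ coefficients to zero. When they are left free, the link between post-Newtonian (PN) coefficients and strong-field observables can be lost~\cite{Volkel}. Here I address both points analytically. All observational inputs are published numbers.

\section{Methodology}

\textit{Gravitational waves}: Let $M$ be the redshifted total mass of a binary, $\eta$ its symmetric mass ratio and $v=(\pi Mf)^{1/3}$. The inspiral phase of the dominant mode is $\Psi=\frac{3}{128\eta}\sum_n\varphi_nv^{n-5}$, with nonspinning coefficients $\varphi_0=1$ and $\varphi_3=-16\pi$. The flexible theory-independent (FTI) test~\cite{FTI} shifts one coefficient by $\varphi_n\delta\hat\varphi_n$. It multiplies the resulting change of $d^2\Psi/df^2$ by a window $\mathcal W(v)=[1+e^{(v/v_c-1)/\Delta}]^{-1}$ and integrates twice. Up to a shift of time and phase, the dephasing is $c_n\Phi_n$, where
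\be\label{eq:templates}
\Phi_n(v)=\frac{5}{16\eta}\int_v^\infty (w^3-v^3)\,w^{n-9}\,\mathcal W(w)\,dw,\qquad
c_n=\frac{(5-n)(8-n)}{40}\,\varphi_n\,\delta\hat\varphi_n .
\ee
Thus $c_nv^n$ is the change of $d^2\Psi/df^2$ in units of its Newtonian value. In particular $c_0=\delta\hat\varphi_0$ and $c_3=-4\pi\,\delta\hat\varphi_3$.

\textit{Transferring a constraint}: A deviation at one PN order is known to show up in tests of other orders~\cite{Sampson,Meidam}. I need a lower bound on this response. I work in the linear-signal approximation~\cite{CV}, with Gaussian noise and flat or Gaussian priors on the source parameters.

After marginalizing over those parameters, the log-likelihood of a dephasing $\Phi$ is $\ell(\Phi)-\frac12\|\Phi\|^2$. Here $\ell$ is linear, and $\|\Phi\|^2=\langle\Phi,\Phi\rangle$ is the squared noise-weighted norm of the change in the waveform, plus any prior penalty, minimized over the source parameters. One of these parameters is a constant phase. Choosing it to be the midrange of $\Phi$, and leaving the others unchanged, gives
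\be\label{eq:osc}
\|\Phi\|\le\tfrac12\,\rho\,\osc\Phi ,
\ee
where $\rho$ is the signal-to-noise ratio and $\osc\Phi=\sup\Phi-\inf\Phi$ over the analyzed band. A test with template $\Phi_A$ reports the estimate $\hat c_A=\sigma_A^2\,\ell(\Phi_A)$, with standard deviation $\sigma_A=1/\|\Phi_A\|$. If the true dephasing is $a\Phi$, this estimate is Gaussian with mean $\Gamma a$, where $\Gamma=\sigma_A^2\langle\Phi_A,\Phi\rangle$. This is the standard bias formula~\cite{CV}.

\medskip\noindent\textbf{Lemma 1.} {\it Let $\Phi_A$ and $\Phi_B$ be tested separately on the same data, and let $\Phi=\lambda\Phi_A+\mu\Phi_B+\Xi$. Then}
\be\label{eq:transfer}
\Gamma\ \ge\ \Gamma_{\min}\equiv\lambda-|\mu|\,\frac{\sigma_A}{\sigma_B}-\frac12\,\sigma_A\,\rho\,\osc\Xi .
\ee
{\it If $\Gamma_{\min}>0$, a confidence interval for $c_A$, extended if necessary to contain zero and divided by $\Gamma_{\min}$, is a confidence interval for $a$ with at least the same coverage.}

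\medskip\noindent\textit{Proof.} We have $\Gamma=\lambda+\sigma_A^2\langle\Phi_A,\mu\Phi_B+\Xi\rangle$. The Cauchy--Schwarz inequality and Eq.~\ref{eq:osc} give Eq.~\ref{eq:transfer}. An interval that contains $0$ and $\Gamma a$ also contains $\Gamma_{\min}a$. \hfill$\square$

\medskip
Neither the noise curve nor the correlation between the two tests appears in Eq.~\ref{eq:transfer}. The lemma is useful because the 2PN template is very nearly a combination of the 0PN and 1.5PN templates.

\medskip\noindent\textbf{Lemma 2.} {\it If $\Delta\le0.04$, then on the band $v\ge0.49\,v_c$}
\be\label{eq:decomp}
\Phi_4=0.96\,v_c\,\Phi_3-0.076\,v_c^4\,\Phi_0+\Xi,\qquad \osc\Xi<0.0084\times\frac{5}{16\eta v_c}.
\ee

\noindent\textit{Proof.} Put $t=v/v_c$, $p(w)=w^4-0.96w^3+0.076$ and $k=p/w^6$. Let $G_t(w)=(1-t^3/w^3)k(w)$ for $w>t$, and $G_t(w)=0$ otherwise. By Eq.~\ref{eq:templates},
\be
\frac{16\eta v_c}{5}\,\Xi=\int G_t(w)\,\mathcal W(v_cw)\,dw=R(t)+D(t),
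\ee
where $R$ is the contribution of a sharp cutoff at $w=1$ and $D$ is the rest:
\be
R(t)=\int_0^1G_t(w)\,dw,\qquad D(t)=\int_0^\infty\frac{G_t(1+\xi)-G_t(1-\xi)}{1+e^{\xi/\Delta}}\,d\xi .
\ee
The polynomial $p$ decreases up to $w=0.72$ and increases afterwards. It is positive for $w\le0.55$ and for $w\ge1$, and negative on $[0.6,0.8]$.

I bound $R$ first. It vanishes for $t\ge1$, and for $t\le1$
\begin{align}
R&=0.0057\,t^{-5}-0.288\,t^{-2}+0.75\,t^{-1}-0.5352+0.0675\,t^3,\\
t^6R'&=-0.0285+0.576\,t^3-0.75\,t^4+0.2025\,t^8 .
\end{align}
By Descartes' rule the last polynomial has at most three positive roots, and $t=1$ is one of them. Its values at $t=0.54$, $0.55$, $0.71$, $0.72$ are $(-1.1,\,4.0,\,1.5,\,-4.4)\times10^{-4}$. The only other extrema of $R$ are therefore a minimum in $(0.54,0.55)$ and a maximum in $(0.71,0.72)$. Direct evaluation gives
\be
R(0.49)=0.00564,\qquad R(0.54)=0.00080,\qquad R(0.71)=0.00557 .
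\ee
As a function of $t^3$, $R$ is convex where $p>0$ and concave where $p<0$. The tangents at $t=0.54$ and $t=0.71$ then show that the minimum exceeds $0.0007$ and the maximum is below $0.0056$. Hence $0\le R<0.0057$ for $t\ge0.49$.

To bound $D$, I show that
\be\label{eq:diff}
0\le G_t(1+\xi)-G_t(1-\xi)\le2\xi\qquad\text{for }0\le\xi\le0.4 .
\ee
The lower bound is immediate when $k(1-\xi)\le0$, which includes all $\xi\ge0.2$. Otherwise it holds because both factors of $G_t$ are nonnegative and nondecreasing between $1-\xi$ and $1+\xi$. Indeed, $w^7k'=2.88w^3-2w^4-0.456$ is positive on $[0.8,1.2]$.

For the upper bound, note that $G_t$ is continuous and that, for $w>t$, $\partial_wG_t$ is a convex combination of $k'$ and $3k/w$. The inequality of arithmetic and geometric means with weights $(4,17,11)/32$ gives $w^7+2w^4+0.456\ge2.89w^3$, so $k'<1$. The quantity $3k/w$ is negative on $[0.6,0.8]$ and is at most $3(w-0.81)/w^4<0.6$ for $w\ge0.8$. Thus $\partial_wG_t\le1$ for $w\ge0.6$, which proves Eq.~\ref{eq:diff}.

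Since $|k|<2$ for $w\ge0.49$, the range $\xi>0.4$ contributes at most $4\Delta e^{-0.4/\Delta}<10^{-5}$ to $|D|$. Therefore $-10^{-5}<D<\pi^2\Delta^2/6+10^{-5}<0.00265$, and $\osc(R+D)<0.0084$. \hfill$\square$

\medskip
\textit{BH imaging}: A static, spherically symmetric BH with $g_{tt}=-N^2$ and areal radius $r$ casts a shadow of radius $b$, where $b^{-2}$ is the maximum of $N^2/r^2$ outside the horizon. A pointwise bound on $N^2$ is thus enough to bound the shadow. Shadow and inspiral constraints have been compared before, for particular metrics, by Psaltis {\it et al.}~\cite{Psaltis}.

\section{Results}

In units of the BH mass, the KRZ function of interest is
\be\label{eq:metric}
N^2=1-\frac2r+\frac{a_*^2}{r^2}+\delta N^2,\qquad
\delta N^2=\frac{r_0^3}{r^3}\,x\,\widetilde A_0(x),\qquad
\widetilde A_0(x)=\cfrac{a_{01}}{1+\cfrac{a_{02}x}{1+\cfrac{a_{03}x}{1+\cdots}}},
\ee
where $a_*$ is the spin, $r_0$ is the horizon radius and $x=1-r_0/r$. Far from the BH the deformation is governed by $\hat a\equiv\widetilde A_0(1)$. When the higher coefficients vanish, as in the earlier constraints, $\hat a=a_{01}$.

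I use the binary model of C\'ardenas-Avenda\~no, Nampalliwar \& Yunes~\cite{CNY}. The deformation is computed for a nonrotating effective metric ($r_0=2$), at leading PN order, with radiation given by the quadrupole formula. Circular orbits obey $\Omega^2=(N^2)'/2r=r^{-3}(1-12\hat a/r^2)$, so that $r=v^{-2}(1-4\hat av^4)$ at $\Omega=v^3$. The orbital energy per unit reduced mass is
\be
E=\tfrac12\Omega^2r^2-\frac1r+\frac{4\hat a}{r^3}=-\tfrac12v^2\,(1+8\hat av^4).
\ee
Thus $dE/dv$ is multiplied by $1+24\hat av^4$, and the flux, proportional to $r^4\Omega^6$, by $1-16\hat av^4$. Their ratio sets $d^2\Psi/df^2$, so
\be\label{eq:map}
c_4=40\,\hat a,\qquad\text{that is,}\qquad \delta\Psi=\frac{75\,\hat a}{8\eta v},\qquad \hat a=\frac{\varphi_4\,\delta\hat\varphi_4}{400}.
\ee
This is the dephasing of Ref.~\cite{CNY}, where the whole phase is written with the opposite sign. That minus sign is carried into their Eq.~28, the conversion from $\delta\hat\varphi_4$, where it should be absent. As a check, the equatorial Kerr quadrupole corresponds to $8\hat a=-a_*^2$, and Eq.~\ref{eq:map} returns its known contribution $-50a_*^2$ to $\varphi_4$~\cite{Poisson}. The sign does not affect the widths compared below.

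\textit{GW250114}: The FTI analysis of this event found~\cite{LVK}, at 90\% credibility,
\be\label{eq:data}
\delta\hat\varphi_0=0.00^{+0.03}_{-0.03},\qquad \delta\hat\varphi_3=-0.01^{+0.03}_{-0.02}.
\ee
Throughout, I represent a published interval by the Gaussian with the same endpoints. Then $-0.2514<c_3<0.3770$, $\sigma_3=0.191$ and $\sigma_3/\sigma_0=10.47$.

The source has nearly equal masses, small spins, $M\simeq72M_\odot$ and $\rho=76$. The window is one cycle wide and is centered on the peak of the $(2,2)$ mode~\cite{GWTC4}. For such a binary the peak is at $M\omega_{22}\simeq0.36$~\cite{Bohe}, which gives $v_c\simeq0.565$ and $\Delta\simeq0.039$~\cite{FTI}. I take the standard lower cutoff of 20~Hz, where $v\simeq0.281>0.49v_c$. Lemma 2 therefore applies. Allowing $0.56\le v_c\le0.57$, $\eta\ge0.249$ and $\rho\le80$, the least favorable case is $v_c=0.56$. Lemma 1, with $\Phi=40\Phi_4$, $\Phi_A=\Phi_3$ and $\Phi_B=\Phi_0$, gives
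\be
\Gamma\ge40\,(0.5376-0.0783-0.1439)>12.6 .
\ee
Dividing the interval for $c_3$ by this number, I obtain
\be\label{eq:single}
-0.020<\hat a<0.030\qquad\text{(GW250114, 90\%)}.
\ee
This does not assume that other binaries have the same deformation.

\textit{Adding earlier events}: Das {\it et al.}~\cite{Das17} combined 17 earlier inspirals to constrain two parameters of the Johannsen metric, one at a time. At 99.7\% they found $-0.13<\alpha_{13}<0.13$ and $-0.48<\epsilon_3<0.65$. Their templates $\Phi_\alpha$ and $\Phi_\epsilon$ contain 3PN and 4PN terms, so neither interval can be converted to $\hat a$ by matching leading terms. However, these higher terms are in the ratio $-2$ and cancel in $\Phi_\alpha+2\Phi_\epsilon$. In my sign convention the 2PN terms are $15/(4\eta v)$ and $-15/(32\eta v)$. Hence, exactly and for every event,
\be
\frac{75}{8\eta v}=\frac{10}{3}\,\Phi_\alpha+\frac{20}{3}\,\Phi_\epsilon .
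\ee
Log-likelihoods of independent events add, so Lemma 1 applies to the combined data with $\Xi=0$. It gives $\Gamma_{\min}=\frac{10}{3}(1-2\times0.13/0.565)=1.80$. The 90\% half-width of $\alpha_{13}$ is $0.072$, and so $|\hat a|<0.040$.

This step can be checked against a full Bayesian analysis. For GW230627 alone, Ref.~\cite{Das17} gives $-0.12<\alpha_{13}<0.24$ and $-1.0<\epsilon_3<0.5$, so $\Gamma_{\min}=1.73$. The rescaled Gaussian has mean $0.035$ and standard deviation $0.035$. Restricted to $\hat a>0$, its 90\% upper limit is $0.083$. Ref.~\cite{Das11} sampled a pure 2PN term for the same event, with a positive parameter $\tilde\omega$ equivalent to $4\hat a$. It found $\tilde\omega<0.34$, or $\hat a<0.085$. The two agree within the rounding of the inputs.

Now suppose that $\hat a$ is common to all BHs. The two rescaled estimates, $0.005\pm0.025$ and $0.000\pm0.040$ at 90\%, use disjoint data. Each has mean $\hat a$ times a factor of at least one, so the same is true of their inverse-variance average, $0.0036\pm0.0212$. As in Lemma 1,
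\be\label{eq:combined}
-0.018<\hat a<0.025\qquad\text{(18 events, 90\%)}.
\ee
Table~\ref{tab:exp} compares these results with earlier ones.

\begin{table}[!htp]
\caption[]{Constraints on $a_{01}$ at 90\% confidence, with the higher coefficients set to zero. Earlier intervals have their published signs. The GW230627 entry is a one-sided limit converted from $\tilde\omega$.}
\label{tab:exp}
\vspace{0.4cm}
\begin{center}
\begin{tabular}{l|l|c|c|c}
Technique & Source & Lower & Upper & Width\\
\hline
BH shadow~\cite{source} & M87* & $-0.57$ & $1.87$ & $2.44$\\
X-ray reflection~\cite{source} & Ark 564 & $-0.27$ & $0.28$ & $0.55$\\
GWs~\cite{source} & GW151226 & $-0.16$ & $0.17$ & $0.33$\\
GWs~\cite{Das11} & GW230627 & -- & $0.085$ & --\\
GWs~\cite{SB} & combined catalog & $-0.06$ & $0.02$ & $0.08$\\
\hline
GWs, this work & GW250114 & $-0.020$ & $0.030$ & $0.050$\\
GWs, this work & 18 events & $-0.018$ & $0.025$ & $0.043$
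\end{tabular}
\end{center}
\end{table}

\textit{The higher coefficients}: The number $\hat a$ is defined at infinity, so it need not say anything about the strong field. The next result shows that it does, for a large class of metrics. It is exact and holds for any spin.

\medskip\noindent\textbf{Theorem.} {\it Let the continued fraction in Eq.~\ref{eq:metric} be finite, or convergent on $0<x\le1$, and let $a_{0n}\ge-1/4$ for all $n\ge2$. Then for every $r>r_0$}
\be\label{eq:envelope}
\delta N^2=\hat a\,\frac{r_0^3}{r^3}\,y(r),\qquad 1-\sqrt{\frac{r_0}{r}}\ \le\ y(r)\ \le\ 1+\sqrt{\frac{r_0}{r}} .
\ee
{\it Neither bound can be improved at any radius. If $-1/4$ is replaced by a smaller number, $y$ can be unbounded.}

\medskip\noindent\textit{Proof.} It suffices to treat a fraction that ends at $a_{0m}$, since the bounds pass to the limit. Define $T_{m+1}=1$ and $T_n(x)=1+a_{0n}x/T_{n+1}(x)$, so that $\widetilde A_0=a_{01}/T_2$. Downward induction gives $T_n\ge1/2$ on $[0,1]$. Put $s=\sqrt{r_0/r}$, so that $x=(1-s)(1+s)$, and let $y_n=xT_n(1)/T_n(x)$. Then $y=y_2$.

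I claim that $|y_n-1|\le s$ for all $n$. This holds for $y_{m+1}=1-s^2$. Assume it for $n+1$, and let $\beta=a_{0n}/T_{n+1}(1)\ge-1/2$. Then $T_n(1)=1+\beta$ and $T_n(x)=1+\beta y_{n+1}$, so
\be\label{eq:recursion}
y_n=\frac{(1-s)(1+s)}{1+\theta\,(y_{n+1}-1)},\qquad\theta=\frac{\beta}{1+\beta}\in[-1,1).
\ee
The denominator lies in $[1-s,1+s]$, and therefore so does $y_n$.

For sharpness, take $a_{0n}=-1/4$ for all $n\ge2$. The iterates of $T\mapsto1-x/(4T)$ decrease from 1 to the fixed point $(1+s)/2$, so $y\to1-s$ as $m\to\infty$. If $a_{02}$ alone is then sent to $+\infty$, $\theta\to1$ in Eq.~\ref{eq:recursion} and $y\to1+s$.

Finally, take $a_{0n}=-c$ with $c>1/4$, and fix $x_1$ with $1/(4c)<x_1<1$. The map $T\mapsto1-cx_1/T$ lowers every positive $T$ and has no fixed point, so its iterates cannot all be positive. Let $m$ be the first depth at which $T_2$ fails to be positive throughout $[0,x_1]$. Then $T_2$ is continuous there and $T_2(0)=1$, so it has a zero. This is a pole of $\delta N^2$ outside the horizon. \hfill$\square$

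\medskip
The constant $1/4$ is that of Worpitzky's convergence theorem, and invariant intervals are a classical tool for continued fractions~\cite{Wall}. I have not seen Eq.~\ref{eq:envelope} in the literature on BH metrics. The bound $T_3(1)\ge1/2$ also gives $|a_{01}|\le[1+2\max(a_{02},0)]\,|\hat a|$.

\textit{BH shadow}: Consider a nonrotating BH in this class whose $\hat a$ obeys Eq.~\ref{eq:combined}. With $q=3/r<3/2$, the theorem gives
\be
\frac{27N^2}{r^2}=1-(q-1)^2(2q+1)+\tfrac89\,\hat a\,q^5y,\qquad
0\le\tfrac89q^5y\le g(q)\equiv\tfrac89q^5\big(1+\sqrt{2q/3}\,\big).
\ee
Evaluating at $q=1$, where $g<1.615$, shows that $27/b^2>1-0.018\times1.615>0.9709$. For the upper bound, the region $q\le1$ gives at most $1+0.025\times1.615$. For $q=1+d$ with $0\le d\le1/2$, the facts $g'''>0$ and $g(3/2)=13.5$ imply $g\le1.615+8.44d+31d^2$. Maximizing $1-3d^2+0.025\,(1.615+8.44d+31d^2)$ gives $27/b^2<1.0455$. Hence
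\be\label{eq:shadow}
-2.2\%<\frac{b}{3\sqrt3}-1<1.5\% ,
\ee
whatever the number and size of the higher coefficients. For comparison, the M87* constraint of Ref.~\cite{source} rests on a shadow size known to 17\%. A measurement outside Eq.~\ref{eq:shadow}, after allowing for spin, would call into question the universality of $\hat a$, the condition $a_{0n}\ge-1/4$, or the binary model.

\textit{Assumptions}: Lemma 2 and the theorem are exact, but Eqs.~\ref{eq:single}, \ref{eq:combined} and \ref{eq:shadow} depend on the model. Like the earlier GW constraints on $a_{01}$, they keep only the leading PN effect of the deformation and assume Einsteinian radiation reaction. For GW250114 I also inherit the current LVK prescription, which applies the correction up to the amplitude peak and leaves the ringdown as in GR. This reaches higher velocities than the earlier analyses and accounts for part of the gain. The neglected terms are not small there, and a change of the bounds by a factor of order unity is not excluded.

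I have also used the linear-signal approximation and kept only the dominant mode of GW250114. Its $(4,4)$ mode carries about 0.2\% of $\rho^2$~\cite{LVK}. The inputs in Eq.~\ref{eq:data} are rounded, and the least favorable rounding would increase the width of Eq.~\ref{eq:single} from $0.050$ to $0.075$. On the other hand, Lemma 1 assumes the worst possible noise curve and correlations. Applying Eq.~\ref{eq:map} to the LVK posterior samples of $\delta\hat\varphi_4$~\cite{LVK,GWTC5}, which I have not done, should give a narrower interval. By the theorem, any such improvement carries over to $N^2$ at all radii outside the horizon, including the region probed by X-ray spectra and BH images.

\end{document}
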